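\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[New integral points]{New Integral Points on Curves over Fields of Degree at most Five}
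\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khawaja and Siksek conjecture that a hyperbolic curve acquires no new integral points over $100\%$ of extensions of degree $n$, ordered by discriminant. They prove this for the unit equation over cubic fields. We prove their conjecture, for $S$-integral points and $S_n$-extensions of an arbitrary number field, in the following cases:
\begin{itemize}
\item $n=2$, $3$, and any curve with at least three punctures;
\item $n=4$, $5$, and any curve with at least three punctures whose integral points satisfy a Baker-type height bound. This includes all such curves of genus $0$ or $1$.
\end{itemize}
In particular, $100\%$ of quintic fields contain no exceptional unit. For general $n$ we prove an analogue for fields ordered by the height of a defining polynomial. The main tool is a gap principle that compares integral points defined over different fields.
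\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $C/K$ a smooth projective absolutely irreducible curve of genus $g$. Let $X=C-D$, where $D$ is a reduced effective divisor; we call the geometric points of $D$ the \textbf{punctures}. Fix a model $\cX/\OO_K$ of finite type for $X$, and a finite set $S$ of places of $K$ containing the archimedean ones. For a finite extension $L/K$, let $\OO_{L,S}$ be its ring of $S$-integers and $\fD(L)$ the norm of its relative discriminant, and put
\[
\cX(\OO_{L,S})_\new=\{P\in\cX(\OO_{L,S}) \; : \; K(P)=L\}.
\]
A \textbf{family} of degree $n$ consists of the extensions $L/K$ of degree $n$ whose Galois group lies in a given list of transitive subgroups of $S_n$, and whose completions at finitely many places are prescribed. Families are assumed non-empty and are ordered by $\fD$.

\begin{conj}[Khawaja and Siksek \cite{KS1}]
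If $2-2g-\deg(D)<0$, then in any family we have $\cX(\OO_L)_\new=\emptyset$ for $100\%$ of $L$.
\end{conj}

The closest earlier results are as follows.
\begin{enumerate}[(I),leftmargin=8mm]
\item For projective curves, Khawaja and Siksek \cite{KS1} treat certain double and triple covers of $\PP^1$, with $n=2$, $3$. Mocanu and \c{T}urca\c{s} \cite{MT} treat certain covers of elliptic curves, and Barcau and \c{T}urca\c{s} \cite{BT} settle $n=2$ for all projective curves. Further cases are deduced in \cite{KS3} from the $abc$ conjecture and Malle's conjecture.
\item For $X=\PP^1-\{0,1,\infty\}$ over $\Q$, the integral points are the solutions of $\varepsilon+\delta=1$ in units. The cubic case is proved in \cite{KS1} using Nagell's classification of the solutions, and is extended to $\varepsilon+\delta=k$ in \cite{KS2}. In higher degree, some families with special local conditions are known to have no solutions; see for example \cite{Tri}.
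\end{enumerate}

The unconditional density results above come from restrictions at the primes that ramify in $K(P)$. Such restrictions are available for the cubic unit equation because its solutions lie in one-parameter families. In degree $n$, however, every monic $f\in\Z[Z]$ with $f(0),f(1)\in\{\pm1\}$ gives a solution, so there are $n-2$ parameters. We take a different approach, through Diophantine approximation.

Let $h$ be an absolute logarithmic Weil height on $C$ attached to a divisor of positive degree.

\begin{definition}
We say that $X$ has \textbf{polynomial height bounds} if for all $S$ and $n$ there is a constant $c$ such that $h(P)\le c\,\fD(L)^c$ whenever $[L:K]\le n$ and $P\in\cX(\OO_{L,S})$.
\end{definition}

By Baker's method, a curve with at least three punctures has this property if it has genus $0$ or $1$, or is open in an affine curve $y^m=f(z)$ of positive genus with $f$ squarefree, or is an affine congruence modular curve. See Section~\ref{sec:heights}.

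\begin{thm}\label{thm:main}
Suppose $\deg(D)\ge3$ and $2\le n\le5$. If $n=4$ or $5$, suppose that $X$ has polynomial height bounds. Let $\cL$ be a family of degree $n$ in which every Galois group is $S_n$ or, if $n=4$, is $S_4$ or $D_4$. Then $\cX(\OO_{L,S})_\new=\emptyset$ for $100\%$ of $L\in\cL$.
\end{thm}

Over $\Q$, the other Galois groups account for $0\%$ of the fields of degree $n\le 5$ \cite{DH,B4,B5}. This gives the following.

\begin{cor}
Let $K=\Q$, and let $X$ and $n$ be as in Theorem~\ref{thm:main}. Then $\cX(\OO_{L,S})_\new=\emptyset$ for $100\%$ of all number fields of degree $n$. In particular, given $a,b\in\Q^\times$, for $100\%$ of these fields the equation
\[
a\varepsilon+b\delta=1,\qquad \varepsilon,\delta\in\OO_{L,S}^\times
\]
has no solution with $\Q(\varepsilon)=L$.
\end{cor}

Without any height bound, we can still show that new points are almost always extremely large.

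\begin{thm}\label{thm:gap}
Suppose $\deg(D)\ge3$ and $2\le n\le5$. There is $\alpha>0$ such that, as $x\to\infty$, only $o(x)$ of the $S_n$-extensions $L/K$ of degree $n$ with $\fD(L)\le x$ have a point $P\in\cX(\OO_{L,S})_\new$ with $h(P)\le\exp(x^\alpha)$.
\end{thm}

No asymptotic count of $S_n$-fields by discriminant is known for $n\ge 6$. With a different ordering we can treat every degree.

\begin{thm}\label{thm:poly}
Let $K=\Q$ and $n\ge2$. Suppose that $\deg(D)\ge3$ and that $X$ has polynomial height bounds. Order the polynomials $f=Z^n+a_1Z^{n-1}+\cdots+a_n\in\Z[Z]$ by $\max|a_i|^{1/i}$. For $100\%$ of them, $L=\Q[Z]/(f)$ is a field and $\cX(\OO_{L,S})_\new=\emptyset$.
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}[leftmargin=5mm]
\item These results fall short of the full conjecture. In particular, they say nothing about curves with fewer than three punctures.
\item We use no form of the $abc$ conjecture. Its bounded degree version would bound the Mahler measure of a solution of the unit equation by $O(\fD(L)^{1+\epsilon})$. This leaves about $x^{n-2}$ candidate polynomials for about $x$ fields, and so does not directly give our results.
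\end{itemize}

The idea of the proof is as follows. Fields of degree at most $5$ correspond to a positive proportion of the lattice points in a large box. Along a short progression of lattice points, the embeddings of the corresponding fields are values of slowly varying analytic functions. We can therefore put integral points from many different fields into one determinant, and estimate it almost as if they lay in a single field. The gain from three punctures is that of Corvaja and Zannier's proof of Siegel's theorem \cite{CZ}, and the determinant is estimated in the manner of Bombieri and Pila \cite{BP}.

In Section~\ref{sec:functions} we choose the functions that enter the determinant. Section~\ref{sec:pencil} states a theorem on pencils of fields, whose proof is completed in Sections~\ref{sec:large} and~\ref{sec:moderate}. We deduce Theorem~\ref{thm:gap} in Section~\ref{sec:gap}, and Theorems~\ref{thm:main} and~\ref{thm:poly} in Section~\ref{sec:heights}. Section~\ref{sec:open} lists some open problems.

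\section{Functions that are small near a puncture}\label{sec:functions}

From now on $\deg(D)\ge3$ and $n\ge2$. For a place $v$ of $K$, let $\C_v$ be the completion of $\overline{K}_v$. Its absolute value $|\cdot|_v$ is normalised to extend the usual real or $p$-adic one. Put $n_v=[K_v:\Q_v]/[K:\Q]$.

Let $\phi_1=1,\phi_2,\dots,\phi_N$ be a basis of $W=H^0(C,(g+1)D)$. By Riemann--Roch $N\ge 2g+4$, and the $\phi_k$ embed $X$ as a closed subvariety of $\Aff^N$. We scale them so that they take $S$-integral values on every $\cX(\OO_{L,S})$. For $P\in X(\C_v)$ put $\lambda_v(P)=\log\max_k|\phi_k(P)|_v\ge0$. We may take $h$ to be the height given by this embedding. Thus, for $[L:K]=n$ and $P\in\cX(\OO_{L,S})$,
\begin{equation}\label{eqn:height}
n\,h(P)=\sum_{v\in S}n_v\sum_{\sigma:L\to\C_v}\lambda_v(\sigma P),
\end{equation}
where $\sigma$ runs over the $K$-embeddings.

For $v\in S$ and a puncture $Q\in D(\C_v)$, choose a basis $\phi_{Q,1},\dots,\phi_{Q,N}$ of $W\otimes\C_v$ with $\ord_Q(\phi_{Q,k})\ge k-g-2$. Put $\gamma_k=(g+2-k)/(g+1)$. Since $N\ge2g+4$,
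\begin{equation}\label{eqn:gamma}
\sum_{k=1}^N\gamma_k=\frac{N(2g+3-N)}{2g+2}<-1.
\end{equation}

\begin{lem}\label{lem:local}
Let $v\in S$, and let $P$ be a point of $X$ of degree at most $n$ over $K_v$. There is a puncture $Q$ such that
\[
\log|\phi_{Q,k}(P)|_v\le\gamma_k\lambda_v(P)+O(1)\qquad(1\le k\le N),
\]
with an implied constant independent of $P$.
\end{lem}

\begin{proof}
All such points, and all punctures, are defined over one finite extension $F/K_v$. In a neighbourhood of a puncture $Q$ with local parameter $z$, we have
\[
\lambda_v=-(g+1)\log|z|_v+O(1),\qquad \log|\phi_{Q,k}|_v\le(k-g-2)\log|z|_v+O(1).
\]
The complement of these neighbourhoods in $C(F)$ is compact. There $\lambda_v$ and all the $\phi_{Q,k}$ are bounded, so any $Q$ will do.
\end{proof}

\section{Integral points in a pencil of fields}\label{sec:pencil}

Fix an integer $b\ge1$ and a real number $\eta>0$, and let $R$ be large.

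\begin{definition}
A \textbf{pencil of radius $R$} is a commutative $\OO_{K,S}[T]$-algebra $\cA$, free with basis $\omega_1,\dots,\omega_n$ and discriminant $\Delta(T)$, that satisfies the following conditions.
\begin{enumerate}[(i),leftmargin=8mm]
\item The structure constants have degree at most $b$ in $T$, and their coefficients have logarithmic height at most $b\log R$.
\item $\cA\otimes K(T)$ is the function field of a smooth projective absolutely irreducible curve $Y/K$. If $Y^\circ$ is the complement of the poles of $T$, then every $K$-morphism $Y^\circ\to X$ is constant.
\item For each $v\in S$ there are $n$ distinct $\OO_{K,S}[T]$-algebra homomorphisms $\sigma:\cA\to\C_v[[T]]$, called \textbf{branches}, and numbers $\rho_{v,j}\in[1,R^b]$, such that the coefficient of $T^a$ in $\sigma(\omega_j)$ has absolute value at most $\rho_{v,j}R^{-a}$. Moreover, for all integers $0\le t<R$,
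\[
|\Delta(t)|_v^{1/2}\ge\frac{\rho_{v,1}\cdots\rho_{v,n}}{\log R}.
\]
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:pencil}
There are $\delta,\beta\in(0,1/4)$, depending only on $\cX$, $S$, $n$, $b$, $\eta$, with the following property. Let $\cA$ be a pencil of radius $R$ and put $\tau=R^\delta$. Call an integer $t\in[0,\tau]$ \textbf{bad} if $\cA/(T-t)\cong\OO_{L_t,S}$ for a field $L_t$, and there is $P_t\in\cX(\OO_{L_t,S})_\new$ with
\[
\eta\log R\le h(P_t)\le\exp(\tau^{1/2}).
\]
Then the number of bad $t$ is $O(\tau^{1-\beta})$, uniformly in $\cA$.
\end{thm}

We begin the proof here. Implied constants may depend on $\cX$, $S$, $n$, $b$, $\eta$. They do not depend on $\delta$, or on the other parameters introduced below, until these have been fixed.

Fix a point $P_t$ for each bad $t$. Since $\det(\sigma\omega_j)^2=\Delta$ and $\Delta(t)\neq0$, evaluating the branches at $T=t$ gives the $n$ embeddings $L_t\to\C_v$. So $\sigma P_t\in X(\C_v)$ makes sense for each branch $\sigma$. We sort the bad $t$ into \textbf{classes} according to the following data:
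\begin{itemize}[leftmargin=5mm]
\item the power of two $h_0$ with $h_0\le h(P_t)<2h_0$;
\item for each $v\in S$ and each branch $\sigma$, a puncture $Q(v,\sigma)$ supplied by Lemma~\ref{lem:local} for $\sigma P_t$, and the integer part of $\lambda_v(\sigma P_t)/(\epsilon_0h_0)$.
\end{itemize}
Here $\epsilon_0>0$ is a small constant. There are $O(1)$ classes for each $h_0$. If $\epsilon_0$ is small enough, then \eqref{eqn:height}, \eqref{eqn:gamma} and Lemma~\ref{lem:local} provide, for each class, real numbers $w_{v,\sigma,k}=O(h_0)$ such that
\begin{equation}\label{eqn:w}
\log|\phi_{Q(v,\sigma),k}(\sigma P_t)|_v\le w_{v,\sigma,k},\qquad
\sum_{v\in S}n_v\sum_{\sigma,k}w_{v,\sigma,k}\le-h_0,
\end{equation}
for every $t$ in the class.

Now fix a class. For $\ell\ge1$ let $\cE_\ell$ be the $K$-vector space with basis
\[
T^a\omega_j\phi_k\qquad(0\le a<\ell,\quad 1\le j\le n,\quad 1\le k\le N).
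\]
Its elements are functions on $Y^\circ\times X$. We form a matrix with one column for each basis element $f$, and one row for each triple $(t,y,i)$. Here $t$ is in the class, $y:L_t\to\overline K$ is a $K$-embedding, regarded as a point of $Y$ above $t$, and $i\ge0$ is the \textbf{order} of the row. The entry is the coefficient of $(T-t)^i$ in the expansion at $y$ of $f(\,\cdot\,,y(P_t))$.

For a non-zero element $M$ of a finite extension $K'/K$, write
\[
\log|M|_S=\sum_{v\in S}\frac{n_v}{[K':K]}\sum_{\iota:K'\to\C_v}\log|\iota M|_v .
\]
By the product formula this is non-negative if $M$ is an $S$-integer. Put
\[
\Xi=\sum_{v\in S}n_v\sum_j\log\rho_{v,j},\qquad\text{so that}\qquad 0\le\Xi\ll\log R.
\]

\begin{lem}\label{lem:det}
Let $M$ be a non-zero minor of this matrix, of size $nN\ell-\kappa$. If $2\log(4\tau)\le r\le\log R$, then
\[
\log|M|_S\le-\ell h_0+N\ell\,\Xi+O\Big(\ell^2\log(4\tau)+\frac{(h_0+r)^2}{r}+\kappa\ell r\Big).
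\]
\end{lem}

\begin{proof}
Fix $v\in S$ and a $K$-embedding $\overline K\to\C_v$. Each $y$ then corresponds to a branch $\sigma$. On each branch expand
\[
\sigma(T^a\omega_j)\,\phi_k=\sum_{a',k'}c_{a',k'}\,T^{a'}\phi_{Q(v,\sigma),k'}.
\]
By (iii) we have $|c_{a',k'}|_v\ll\rho_{v,j}e^{r(a-a')}$. A row of order $i$ belonging to $t$ and $\sigma$ sends $T^{a'}\phi_{Q(v,\sigma),k'}$ to
\[
\binom{a'}{i}t^{a'-i}\phi_{Q(v,\sigma),k'}(\sigma P_t),
\]
which has absolute value at most $(2\tau)^{a'}\exp(w_{v,\sigma,k'})$.

We have thus written our matrix as an absolutely convergent product of two matrices, with inner index $(\sigma,a',k')$. The Cauchy--Binet formula gives
\[
|M|_v\le e^{O(\ell\log2\ell)}\,e^{nNr\binom{\ell}{2}}\prod_j\rho_{v,j}^{N\ell}\cdot
\sum_J\prod_{(\sigma,a',k')\in J}(2\tau e^{-r})^{a'}\exp(w_{v,\sigma,k'}),
\]
where $J$ runs over sets of $nN\ell-\kappa$ inner indices. Put $r'=r-\log(4\tau)\ge r/2$. Since
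\[
\sum_J\prod_J2^{-a'}\le\prod_{a\ge0}(1+2^{-a})^{nN}\ll 1,
\]
the sum over $J$ is $\ll\max_J\prod_J\exp(w_{v,\sigma,k'}-r'a')$.

Suppose that $J$ has $\ell+\nu_{\sigma,k}$ elements of the form $(\sigma,*,k)$, so that $\sum\nu_{\sigma,k}=-\kappa$. Write $\nu=\nu_{\sigma,k}$. The values of $a'$ in these elements are distinct, so their sum is at least
\[
\binom{\ell+\nu}{2}=\binom{\ell}{2}+\ell\nu+\frac{\nu(\nu-1)}{2}.
\]
Also $\nu w_{v,\sigma,k}-r'\nu(\nu-1)/2\le O((h_0+r)^2/r)$ for all real $\nu$. Therefore
\[
\sum_J(w_{v,\sigma,k'}-r'a')\le\ell\sum_{\sigma,k}w_{v,\sigma,k}-nNr'\binom{\ell}{2}+\kappa\ell r+O\Big(\frac{(h_0+r)^2}{r}\Big).
\]
The two terms involving $\binom{\ell}{2}$ cancel up to $O(\ell^2\log(4\tau))$, and this also absorbs $O(\ell\log 2\ell)$. The resulting bound does not depend on the embedding. We sum over $v$ and apply \eqref{eqn:w}.
\end{proof}

\section{Points of large height}\label{sec:large}

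When $h_0$ is much larger than $\log R$ we use rows of high order. We first show that there is a non-zero minor, and then bound its denominator.

\begin{lem}\label{lem:zero}
Suppose a class contains $m$ integers $t$ whose fields $L_t$ are pairwise non-isomorphic over $K$, where $m$ exceeds a suitable constant. For some $A\ll\ell/m+1$, the rows of order less than $A$ belonging to these $t$ have rank $nN\ell$.
\end{lem}

\begin{proof}
Suppose these rows annihilate a non-zero $f\in\cE_\ell\otimes\overline K$. Write $f=\sum_{i=1}^e f_i\psi_i$ with $e\le N$, where the $f_i\in\overline K(Y)$ and the $\psi_i\in W\otimes\overline K$ are each linearly independent over $\overline K$. The Wronskian of the $f_i$ with respect to $T$ is non-zero. By (i), the functions $\omega_j$ and the ramification divisor of $T$ have bounded degree. So the Wronskian has $O(\ell)$ poles, counted with multiplicity.

The $P_t$ are new and their fields are non-isomorphic, so the $nm$ points $y(P_t)$ are distinct. Hence $\psi_1(y(P_t))\ne0$ for all but $O(1)$ of the $y$. For such $y$, the function $\sum_i\psi_i(y(P_t))f_i$ is a non-trivial combination of the $f_i$ that vanishes to order at least $A$ at $y$. The Wronskian then vanishes at $y$ to order at least $A-N$. It follows that $m(A-N)\ll\ell$, which is false for a suitable $A\ll\ell/m+1$.
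\end{proof}

The next lemma is a form of Eisenstein's theorem.

\begin{lem}\label{lem:eis}
For each bad $t$ there is a non-zero $\xi\in\OO_{K,S}$ of height $O(\log R)$, such that each row $(t,y,i)$ becomes $S$-integral on multiplication by $\xi^{2i+1}$.
\end{lem}

\begin{proof}
Choose a combination $z$ of the $\omega_j$, with bounded integer coefficients, whose image generates $L_t$. Let $F(T,Z)$ be its characteristic polynomial, let $\Delta_z(T)$ be the discriminant of $F$ with respect to $Z$, and put $\xi=\Delta_z(t)$. This is non-zero, and has height $O(\log R)$ by (i).

Substitute $T=t+\xi^2U$. As $F_Z(t,z(y))$ divides $\xi$, Hensel's lemma shows that the expansion of $z$ at $y$ is a power series in $U$ with $S$-integral coefficients. We have $\Delta_z(T)\omega_j\in\OO_{K,S}[T,z]$, and $\Delta_z(t+\xi^2U)/\xi$ is a unit of $\OO_{K,S}[[U]]$. So $\xi\omega_j$ also has an $S$-integral expansion in $U$. Finally, the $\phi_k(y(P_t))$ are $S$-integers.
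\end{proof}

\begin{lem}\label{lem:large}
There is a constant $B$ such that, for all sufficiently small $\delta$, the classes with $h_0\ge B\log R$ contain $O(\tau^{1/2}(\log R)^{\#S})$ integers in total.
\end{lem}

\begin{proof}
Suppose such a class contains $m$ integers with non-isomorphic fields. Take $r=\log R$ and $\ell=\lceil C_1h_0/\log R\rceil$, with $C_1\ge1$. Lemma~\ref{lem:zero} gives a non-zero minor $M$ with $\kappa=0$, and Lemma~\ref{lem:eis} gives $\log|M|_S\ge-O(\ell A\log R)$. Comparing with Lemma~\ref{lem:det} and dividing by $\ell h_0$, we find
\[
1\ll\frac1B+C_1\delta+\frac1{C_1}+\frac{C_1}{m}.
\]
This is false if we take $B$ and $C_1$ large, then $m$ large, and then $\delta$ small. So each of these classes involves $O(1)$ fields.

If $L_t\cong L_{t'}$, then $\Delta(t')/\Delta(t)$ is an $S$-unit of height $O(\log R)$, and there are $O((\log R)^{\#S})$ such units. The polynomial $\Delta$ has bounded degree. It is non-constant, because $\Aff^1$ has no non-trivial geometrically connected \'etale cover. So each field occurs for $O((\log R)^{\#S})$ values of $t$. Finally, there are $O(\tau^{1/2})$ values of $h_0$.
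\end{proof}

\section{Points of moderate height}\label{sec:moderate}

There remain $O(1)$ classes, for which
\[
\tfrac12\eta\log R\le h_0<B\log R.
\]
Here the denominators in Lemma~\ref{lem:eis} are too costly, so we use only rows of order $0$. We show that the points lie on an algebraic curve, and then use (ii) to rule out that curve.

\begin{lem}\label{lem:curve}
There is a constant $\ell$ such that the following holds for all sufficiently small $\delta$. For each remaining class there is a non-zero $f\in\cE_\ell$ with $f(t,P_t)=0$ in $L_t$ for all $t$ in the class.
\end{lem}

\begin{proof}
Let $C_2>\max(B,b)$ be an integer, and put $\ell=C_2^2$ and $r=h_0/C_2$. For small $\delta$, this $r$ is admissible in Lemma~\ref{lem:det}. Choose a maximal subset $I$ of the class for which the evaluation map
\[
\cE_\ell\longrightarrow\bigoplus_{t\in I}L_t
\]
is surjective.

Suppose the kernel contains a non-zero $f\in\cE_{\ell-b}$. Then it contains $\omega_1f,\dots,\omega_nf$. If $f(t,P_t)\ne0$ for some $t$ in the class, the values of these $n$ functions span $L_t$, contrary to the maximality of $I$. So $f$ is as required.

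Otherwise the map is injective on $\cE_{\ell-b}$, so $\kappa=nN\ell-n\,\#I$ is at most $bnN$. There is a non-zero minor $M$ whose rows are all the $(t,y,0)$ with $t\in I$. The $\omega_j$ specialise to a basis of the full ring $\OO_{L_t,S}$. So the block of $n$ rows belonging to $t$ is the product of the matrix $(\omega_j(y))_{y,j}$ and a matrix over $\OO_{K,S}$. Hence $M/\prod_{t\in I}\Delta(t)^{1/2}$ is an $S$-integer. By (iii),
\[
\log|M|_S\ge\#I\cdot\big(\Xi-O(\log\log R)\big)\ge N\ell\,\Xi-O(\log R+\ell\log\log R).
\]
When we compare this with Lemma~\ref{lem:det}, the terms $N\ell\,\Xi$ cancel. Dividing by $\ell h_0$ gives
\[
1\ll C_2^2\,\delta+\frac1{C_2}+\frac{\log\log R}{\log R}.
\]
This is false if $C_2$ is large, then $\delta$ small, and then $R$ large.
\end{proof}

We now fix $\delta$. The following lemma is proved by D\"orge's method \cite{Dorge}.

\begin{lem}\label{lem:dorge}
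For positive integers $e$, $E$ there is $\beta>0$ with the following property. Let $\Psi\in\R[T,U]$ be non-zero of degree at most $e$, and consider its integer zeros $(t,u)$ with $0\le t\le\tau$ and $|u|\le\tau^E$. After discarding $O_{e,E}(\tau^{1-\beta})$ values of $t$, these zeros lie on the graphs of at most $e$ polynomials in $\Q[T]$ of degree at most $e$.
\end{lem}

\begin{proof}
We treat each irreducible factor separately. A real polynomial of degree at most $e$ whose graph contains more than $e$ integer points lies in $\Q[T]$. So we may assume that $\Psi$ is irreducible, and defines neither a vertical line nor the graph of a polynomial.

Put $k=2E+2$. By B\'ezout's theorem, the part of the curve in our box is a union of $O(1)$ points and $O(1)$ graphs of smooth functions $u(t)$ over intervals, on each of which either $|u^{(k)}|\ge1/\tau$ or $0<|u^{(k)}|\le1/\tau$.

In the first case let $\mu$ be the length of the interval. Taking a $k$-th difference gives $(\mu/k)^k/\tau\le2^k\tau^E$, so $\mu\ll\tau^{1/2}$.

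In the second case, take $k+1$ integer points on the graph, spanning an interval of length $\mu$. Their $k$-th divided difference is a non-zero rational number of absolute value at most $1/\tau$, with denominator at most $\mu^{k^2}$. So $\mu\ge\tau^{1/k^2}$. We may take $\beta=1/k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
By Lemma~\ref{lem:large}, it is enough to bound the size of one of the remaining classes. The function $f$ of Lemma~\ref{lem:curve} cuts out a curve of bounded degree in $Y^\circ\times X$ that contains all the points $(y,y(P_t))$. Consider the elements
\begin{equation}\label{eqn:traces}
\Tr_{L_t/K}\big(\omega_j\phi_k(P_t)\big),\qquad \Tr_{L_t/K}\big(\phi_k(P_t)^j\big)\qquad(j\le n,\ k\le N)
\end{equation}
of $\OO_{K,S}$. They have height $O(\log R)$. So their coordinates in a fixed $\Q$-basis of $K$, multiplied by one common denominator, are integers $u_t$ of size $\tau^{O(1)}$.

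Apart from $O(1)$ values of $t$, each $u_t$ is a fixed polynomial expression in values at $t$ of algebraic functions of bounded degree. Taking resultants, we obtain for each coordinate a non-zero equation $\Psi(t,u_t)=0$ of bounded degree.

Now apply Lemma~\ref{lem:dorge} to each coordinate. Either the class has $O(\tau^{1-\beta})$ members, or there are $\gg\tau^{1-\beta}$ members at which all the traces \eqref{eqn:traces} are given by fixed polynomials in $K[T]$ of bounded degree. Suppose the latter.

Define $\psi_k\in K(Y)$ by requiring that $\Tr(\omega_j\psi_k)$ be the polynomial corresponding to $\Tr(\omega_j\phi_k(P_t))$, for each $j$. Then $\psi_k$ has bounded degree, and it specialises to $\phi_k(P_t)$ at all these members. A function of bounded degree with this many zeros is zero. Therefore $(\psi_1,\dots,\psi_N)$ satisfies the equations of $X$ in $\Aff^N$, and each $\Tr(\psi_k^j)$ with $j\le n$ is a polynomial. By Newton's identities the $\psi_k$ are integral over $K[T]$. So they define a $K$-morphism $Y^\circ\to X$, which is constant by (ii). But then $P_t\in X(K)$, which is impossible as $P_t$ is new.
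\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

For $n=3$, $4$, $5$, let $V$ be respectively the space of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of alternating $5\times5$ matrices. Its dimension is $d=4$, $12$ or $40$. To $u\in V$ is attached a free algebra $\cA(u)$ of rank $n$ \cite{HCL}. It has a basis $1=\omega_1,\omega_2,\dots,\omega_n$ whose structure constants are integer polynomials in $u$, and its discriminant $\disc(u)$ is a form of degree $d$. The multiplication table is homogeneous if $\omega_2,\dots,\omega_n$ are given weight $d/(2n-2)$. For $n=2$ the same holds with $V=\Aff^1$, $d=1$ and $\omega_2^2=u$.

For $u\in V(K)$ write $L(u)$ for the resulting $K$-algebra, and call $u$ \textbf{generic} if $L(u)$ is an $S_n$-field. We need the following two facts from the count of these fields. They are due to Davenport and Heilbronn \cite{DH} and Bhargava \cite{B4,B5} over $\Q$, and to Bhargava, Shankar and Wang \cite{BSW1} in general.

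\begin{theorem}
Let $n=3$, $4$ or $5$, and let $S$ be sufficiently large. There are finitely many lattices $\Lambda_i\subset V(\OO_{K,S})$ in $V(K\otimes\R)$, each acted on linearly by an arithmetic group $\Gamma_i$ that preserves $L(u)$ and $|\Norm\disc(u)|$, such that the following hold.
\begin{enumerate}[(a),leftmargin=8mm]
\item For every $S_n$-extension $L/K$ of degree $n$ there are $i$ and $u\in\Lambda_i$ with $\cA(u)\cong\OO_{L,S}$ and $|\Norm\disc(u)|\asymp\fD(L)$.
\item The number of generic $\Gamma_i$-orbits in $\Lambda_i$ with $|\Norm\disc(u)|\le x$ is asymptotic to the volume of the corresponding part of a fundamental domain for $\Gamma_i$, divided by the covolume of $\Lambda_i$. This volume is a finite multiple of $x$.
\end{enumerate}
\end{theorem}

We are free to enlarge $S$. Put $H=x^{1/(d[K:\Q])}$.

\begin{lem}\label{lem:box}
Let $2\le n\le5$. There is a lattice $\Lambda\subset V(\OO_{K,S})$ with the following property. For every $\epsilon>0$ there are $c>0$ and a compact set $\Omega\subset V(K\otimes\R)$ on which $\disc$ is invertible, such that for large $x$, all but $O(\epsilon x)$ of the $S_n$-extensions with $\fD(L)\le x$ satisfy $\OO_{L,S}\cong\cA(u)$ for some
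\[
u\in\Lambda\cap H\Omega\qquad\text{with}\qquad|\disc(u)|_v\ge c\ \text{ for all finite }v\in S.
\]
\end{lem}

\begin{proof}
For $n\ge3$ take $\Lambda=\sum\Lambda_i$. Choose $c_0$ such that $|\Norm\disc(u)|\le c_0\fD(L)$ in (a). In the part of each fundamental domain where $0<|\Norm\disc|\le c_0$, choose a compact Jordan measurable subset that misses volume at most $\epsilon$. The number of lattice points in its dilate by $H$ is asymptotic to the volume divided by the covolume, and $100\%$ of them are generic by Hilbert's irreducibility theorem. So by (b), these dilates miss only $O(\epsilon x)$ of the relevant generic orbits.

For $n=2$ take $\Lambda=\OO_K$. By finiteness of the class group, if $S$ is large enough then $\OO_{L,S}=\OO_{K,S}[\sqrt u]$ for some $u\in\OO_K$ with $|\Norm(u)|\asymp\fD(L)$. Multiplying by the square of a unit, we make all the archimedean absolute values of $u$ comparable. We then discard the fields with $\fD(L)\le\epsilon x$.

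In both cases, if $c$ is small enough, the conditions at the finite places exclude at most $\epsilon x$ points of $\Lambda\cap H\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix a generic $u_0\in\Lambda$ such that $L(u_0)$ is not the residue field of a point of $D$. Let $q\asymp H^{1/2}$ be a power of the product of the rational primes below $S$, which we may assume is greater than $1$. There is $\theta\in(0,1/4)$, depending only on $S$, such that $|q|_v\le H^{-2\theta}$ for all finite $v\in S$. Put $R=H^\theta$.

Let $u$ be as in Lemma~\ref{lem:box}, with $L(u)\not\cong L(u_0)$. We claim that for large $x$, the algebra $\cA(u+qTu_0)$ is a pencil of radius $R$, for some $b$ independent of $\epsilon$. Condition (i) is clear.

For (ii), homogeneity identifies the algebra over $K(T)$ with that of $u_0+u/(qT)$. Its fibre at $T=\infty$ is the field $L(u_0)$. So the algebra is a field, and $Y$ has a single closed point above $\infty$, with residue field $L(u_0)$. The field of constants embeds in both $L(u)$ and $L(u_0)$. These are non-isomorphic and have no intermediate fields, so the field of constants is $K$.

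A non-constant morphism $Y^\circ\to X$ would extend to a surjection $Y\to C$, mapping the point above $\infty$ onto $D$. Then $D$ would be a single closed point of degree at least $3$, with residue field contained in, and hence equal to, $L(u_0)$. We have excluded this.

For (iii), we use the implicit function theorem. Near a compact subset of $V(K_v)$ on which $\disc\ne0$, the branches of the $\omega_j$ are analytic and bounded on polydiscs of a fixed radius.
\begin{itemize}[leftmargin=5mm]
\item If $v\in S$ is finite, then $|q|_vR\to0$. So we may take the $\rho_{v,j}$ constant, and we have $|\Delta(t)|_v\gg_\epsilon1$.
\item If $v$ is archimedean, we rescale by $H$ and note that $qR/H\to0$. We may take $\rho_{v,1}=1$ and $\rho_{v,j}\asymp_\epsilon H^{d/(2n-2)}$ for $j\ge2$, and we have $|\Delta(t)|_v^{1/2}\gg_\epsilon H^{d/2}$.
\end{itemize}
The factor $\log R$ in (iii) absorbs the constants, and the claim follows.

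The number of points of degree $n$ on $X$ with $h(P)<\eta\log R$ is $O(R^{O(\eta)})$. We choose $\eta$ so that this is $O(H^{1/2})$, and discard the corresponding fields. Take $\delta$, $\beta$ and $\tau$ from Theorem~\ref{thm:pencil}. Then $\tau^{1/2}=x^\alpha$ for some $\alpha>0$ independent of $\epsilon$.

For each remaining field with a new integral point of height at most $\exp(x^\alpha)$, mark one $u$ as above. Partition $\Lambda$ into progressions of length $\lfloor\tau\rfloor$ and difference $qu_0$. As $q\tau=o(H)$, only $O_\epsilon(x/\tau)$ of these meet $H\Omega$. Applying Theorem~\ref{thm:pencil} at the first marked point of a progression shows that the progression has $O(\tau^{1-\beta})$ marked points. So the number of fields to be counted is
\[
O(\epsilon x)+O(H^{1/2})+O_\epsilon(x\tau^{-\beta}),
\]
and $\epsilon$ is arbitrary.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:poly}}\label{sec:heights}

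We need the following consequence of Baker's method \cite{BEG}.

\begin{theorem}[B\'erczes, Evertse and Gy\H{o}ry]
Let $f\in K[z]$ be squarefree. Suppose that $m\ge3$ and $\deg(f)\ge2$, or that $m=2$ and $\deg(f)\ge3$. Then the affine curve $y^m=f(z)$ has polynomial height bounds.
\end{theorem}

Having polynomial height bounds is independent of the model, and is unaffected by finite extensions of $K$. The property passes from $X'$ to $X$ if there is a non-constant morphism $X\to X'$. By the Chevalley--Weil theorem it also does so if there is a finite \'etale morphism $X'\to X$.

In particular, it holds for affine curves of genus $1$. It also holds for $\PP^1-\{0,1,\infty\}$, which has the \'etale cover $y^3=z(z-1)\neq 0$, and hence for all hyperbolic curves of genus $0$. For congruence modular curves with at least three cusps, see \cite{Bilu,Sha}.

For $n\le3$ no hypothesis is needed. The following argument combines the approach of Levin \cite{Levin} to integral points of bounded degree with Bilu's treatment of Galois covers \cite{Bilu}.

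\begin{lem}\label{lem:cubic}
Suppose $\deg(D)\ge3$ and $n\le3$. There is a constant $c$ such that $h(P)\le c\,\fD(L)^c$ whenever $[L:K]=n$ and $P\in\cX(\OO_{L,S})_\new$.
\end{lem}

\begin{proof}
We may assume $g\ge2$. The sum of the conjugates of $P$ is an $S$-integral point of the symmetric power $X^{(n)}$. Let $B$ be a positive-dimensional geometric component of the Zariski closure of these points, and let $\overline B$ be its closure in $C^{(n)}$. We first show that $B$ is a curve.

Choose three punctures $Q_1,Q_2,Q_3$, and let $H_i=Q_i+C^{(n-1)}$, an ample divisor on $C^{(n)}$. Let $J'$ be the generalised Jacobian with modulus $Q_1+Q_2+Q_3$. It is an extension of the Jacobian $J$ by a torus of dimension $2$. The Abel--Jacobi map $X^{(n)}\to J'$ sends our integral points into a finitely generated group. By Vojta's theorem \cite{Vojta}, an irreducible subvariety of a semiabelian variety in which a finitely generated group is dense is a translate of a semiabelian subvariety. So the closure of the image of $B$ is a translate of a semiabelian subvariety $G\subset J'$. The fibres of $C^{(n)}\to J$ have dimension at most $1$, and so the toric part of $G$ has dimension at most $1$.

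The characters of the torus in $J'$ are the integer triples $(m_1,m_2,m_3)$ with sum $0$. Take a non-zero character that is trivial on the toric part of $G$. Pushing out $J'$ along it gives a $\Gm$-bundle over $J$. The Abel--Jacobi map gives a rational section of the pull-back of this bundle to $C^{(n)}$, with divisor $\sum m_iH_i$. The image of $G$ in the bundle is complete. So the section has neither zeros nor poles on the normalisation of $\overline B$, and $\sum m_iH_i$ pulls back to $0$ there.

After renumbering and changing signs, we have $m_1>0$, $m_2<0$ and $m_3\ge0$. Hence $H_1\cap\overline B\subset H_2$.

Suppose $\dim(B)\ge2$. As $H_1$ is ample, $H_1\cap\overline B$ has dimension $\dim(B)-1\ge1$. This forces $n=3$, $\dim(B)=2$ and $H_1\cap\overline B=Q_1+Q_2+C$. The image of this curve generates $J$, so $G$ surjects onto $J$. As $\dim(G)\le2$, the toric part of $G$ is trivial. We may therefore also use the character $(1,0,-1)$, which gives the absurd inclusion $Q_1+Q_2+C\subset H_3$. So $B$ is a curve.

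By Siegel's theorem, the normalisation $B'$ of $B$ is geometrically $\Aff^1$ or $\Gm$; let $z$ be its coordinate. Let $Z$ be the normalisation of a component of the preimage of $B$ in $X^n$. It is a Galois cover of $B'$ and maps non-constantly to $X$, so it has at least three punctures. All but finitely many of our points on $B$ lift to points of $Z$ that are integral outside a fixed finite set of places. These are defined over the compositum of the Galois closure of $L$ with a fixed number field. So it suffices to show that $Z$ has polynomial height bounds.

If $B'=\Gm$, count $z=0$ as a branch point of index $3$. Since $Z$ is neither $\Aff^1$ nor $\Gm$, there are either two finite branch points $z_1,z_2$ with indices $(e_1,e_2)\ne(2,2)$, or three finite branch points $z_1,z_2,z_3$ of index $2$. By Abhyankar's lemma, adjoining the roots $(z-z_i)^{1/e_i}$ gives a finite \'etale cover of $Z$. This cover maps non-constantly to
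\[
y_1^{e_1}=y_2^{e_2}+z_2-z_1\qquad\text{or}\qquad y^2=(z-z_1)(z-z_2)(z-z_3)
\]
respectively. The theorem quoted above completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis or by Lemma~\ref{lem:cubic}, a new integral point over a field with $\fD(L)\le x$ has height $x^{O(1)}$. So by Theorem~\ref{thm:gap}, only $o(x)$ of the $S_n$-extensions with $\fD(L)\le x$ have such a point.

We turn to $D_4=C_2\wr C_2$. By \cite{Kluners}, the number of quartic $D_4$-extensions with $\fD(L)\le x$ is asymptotic to $x\sum_Fc_F$. Here the sum runs over the quadratic extensions $F/K$ and converges, and $c_Fx$ is the asymptotic number of those containing $F$. So all but $\epsilon x$ of them contain one of finitely many fields $F$. For each such $F$, the case $n=2$ over the base field $F$ shows that only $o(x)$ have a new integral point.

Finally, a non-empty family as in the theorem has $\gg x$ members with $\fD(L)\le x$. For $S_n$ this is the count with local conditions in \cite{BSW1}. For $D_4$ we apply that count to the quadratic extensions of one suitable $F$, of which $0\%$ are Galois over $K$.
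\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Consider the polynomials with $|a_i|\le H^i$; $100\%$ of them are irreducible. For a prime $p\le H^{1/2}$, Dedekind's criterion shows that $\Z[Z]/(f)$ is non-maximal at $p$ for a proportion $O(p^{-2})$ of them. By the tail estimate of Bhargava, Shankar and Wang \cite{BSW2}, the proportion with $p^2\mid\disc(f)$ for some $p>H^{1/2}$ tends to $0$.

So, given $\epsilon>0$, we may enlarge $S$ and discard a proportion $O(\epsilon)$ of the polynomials so that the following hold for the rest:
\begin{itemize}[leftmargin=5mm]
\item $\OO_{\Q,S}[Z]/(f)=\OO_{L,S}$;
\item $|\disc(f)|\gg_\epsilon H^{n(n-1)}$, and $|\disc(f)|_p\gg_\epsilon1$ for all primes $p\in S$.
\end{itemize}
Choose $q$ and $R$ as in Section~\ref{sec:gap}. Then $\OO_{\Q,S}[T,Z]/(f+qT)$, with basis $\omega_j=Z^{j-1}$, is a pencil of radius $R$. Indeed, (i) is clear, and (ii) holds because $Y^\circ=\Aff^1$. Condition (iii) follows as before, with $\rho_{\infty,j}\asymp_\epsilon H^{j-1}$.

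Choose $\eta$ so that only $O(H^{1/2})$ fields have a new point of height less than $\eta\log R$. For given $a_1,\dots,a_{n-1}$, each field arises from $O((\log H)^{\#S})$ values of $a_n$, because it determines $\disc(f)$ up to an $S$-unit. So these fields account for $0\%$ of the polynomials.

Every other new integral point has height between $\eta\log R$ and $H^{O(1)}$. We divide the values of $a_n$ into progressions of length $\lfloor\tau\rfloor$ and difference $q$. Theorem~\ref{thm:pencil} shows that such points occur for a proportion $O_\epsilon(\tau^{-\beta})$ of the polynomials. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Some open problems}\label{sec:open}

\begin{enumerate}[(I),leftmargin=8mm]
\item Can the height hypothesis be removed for $n=4$, $5$? Our gap principle only compares points of similar height, so we need to limit the number of values of $h_0$. By Theorem~\ref{thm:gap}, a bound $h(P)\le\exp(\fD(L)^{o(1)})$ would be enough.
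\item Can one treat fewer than three punctures? The inequality \eqref{eqn:gamma} then fails. The usual remedy is to pass to an \'etale cover, but the lifted points lie in extensions of the $L_t$ that need not belong to a common pencil.
\item Can Theorem~\ref{thm:main} be extended to $n\ge6$? Theorem~\ref{thm:pencil} holds in every degree, so what is missing is a substitute for Lemma~\ref{lem:box}.
\end{enumerate}

\end{document}
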